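\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\Zinb}{\mathsf{Zinb}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Def}{\operatorname{Def}}
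\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathrm B}
\newcommand{\ac}{\text{\normalfont\textexclamdown}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{\textbf{Forgetful functors that remember\\ quasi-isomorphism types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, the quasi-isomorphism type of a commutative dg algebra is determined by that of its underlying associative algebra. In this paper, we determine all morphisms from an operad to $\Com$ or to $\Ass$ for which the analogous statement holds: they are those whose Koszul dual is injective. The main step is to show that the operads $\Lie$ and $\Ass$ are injective as infinitesimal bimodules over themselves.

As an application, we prove that if the Lie bracket of an operad satisfies no further identities, then every Lie algebra is a natural direct summand of its universal envelope. For morphisms to $\Lie$, injectivity of the dual characterises those that detect formality of positively graded algebras. Finally, we show that it does not suffice to recover quasi-isomorphism types in this case, by producing infinite families of rational homotopy types whose Lie models agree as Leibniz algebras.
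\end{abstract}

\section{Introduction}

Since the work of Quillen and Sullivan, rational homotopy types are studied through dg Lie algebras and commutative dg algebras up to quasi-isomorphism~\cite{FHT}. A zig-zag of associative algebras joining two commutative ones may pass through algebras that are not commutative, so forgetting commutativity could in principle lose information. Barr~\cite{Barr} showed that no deformation classes are lost, since Harrison cohomology is a summand of Hochschild cohomology, and Saleh~\cite{Saleh} deduced that formality can be tested on the associative algebra. The full statement is a theorem of Campos, Petersen, Robert-Nicoud and Wierstra~\cite{CPRW}: commutative dg algebras that are quasi-isomorphic as associative algebras are quasi-isomorphic as commutative algebras.

Their proof is operadic. The Koszul dual of the projection $\Ass\longrightarrow\Com$ is the inclusion $\Lie\longrightarrow\Ass$, and the symmetrisation map of the Poincar\'e--Birkhoff--Witt (PBW) theorem provides a retraction of this inclusion as a map of infinitesimal $\Lie$-bimodules. The argument applies whenever such a retraction is given; related splittings of operadic cohomology were studied by Griffin~\cite{Griffin}. This is a sufficient condition, and it asks for infinitely many compatible maps. Even the PBW property of Dotsenko and Tamaroff~\cite{DT}, which amounts to freeness as a right module, supplies on its face only a one-sided retraction. It leaves open the problem of deciding for which forgetful functors the theorem is true.

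\begin{definition*}
A morphism of operads $f:\PP\longrightarrow\QQ$ is \emph{rigid} if any two dg $\QQ$-algebras that are quasi-isomorphic as $\PP$-algebras are quasi-isomorphic as $\QQ$-algebras. It \emph{detects formality} if every dg $\QQ$-algebra that is formal as a $\PP$-algebra is formal.
\end{definition*}

We solve this problem for commutative and for associative algebras. The operad $\PP$ need not be Koszul, nor even quadratic. We write $\PP^!$ for the Koszul dual of the quadratic operad defined by the binary operations of $\PP$ and their relations in arity three.

\begin{theorem*}
Let $f:\PP\longrightarrow\QQ$ be a morphism of reduced operads, where $\QQ$ is $\Com$ or $\Ass$. Then $f$ is rigid if and only if it detects formality, if and only if $f^!:\QQ^!\longrightarrow\PP^!$ is injective.
\end{theorem*}

Thus, for $\QQ=\Com$, the only question is whether the Lie bracket of $\PP^!$-algebras satisfies an identity that fails in free Lie algebras. In particular, the hypothesis used in~\cite{CPRW} is necessary. The reason why injectivity is enough is the following result, whose proof takes up most of the paper.

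\begin{theorem*}
Let $\OO$ be $\Lie$ or $\Ass$. Every injective morphism $\OO\longrightarrow\NN$ of right $\OO$-modules, or of infinitesimal $\OO$-bimodules, admits a retraction.
\end{theorem*}

This has a consequence which involves no homotopy theory. Embeddings of algebras into their universal envelopes are usually obtained from a PBW theorem, as in~\cite{DT,MS}. In general, it is not enough to know that free algebras embed: Cohn~\cite{Cohn} found a quotient of a free special Jordan algebra that is not special. For Lie and associative algebras, it is enough.

\begin{corollary*}
Let $\Lie\longrightarrow\OO$ be an injective morphism of operads. Then every Lie algebra $\g$ is a natural direct summand, as a $\g$-module, of its universal enveloping $\OO$-algebra. The same holds for associative algebras and injective morphisms $\Ass\longrightarrow\OO$.
\end{corollary*}

The commutative operad is not injective over itself, and morphisms to its Koszul dual $\Lie$ behave differently. Here the question of formality has the same answer as before, but it separates from the question of rigidity.

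\begin{theorem*}
A morphism of reduced operads $f:\PP\longrightarrow\Lie$ detects formality of positively graded dg Lie algebras if and only if $f^!$ is injective. The morphism $\Leib\longrightarrow\Lie$ satisfies this condition and is not rigid: there are infinitely many rationally distinct simply connected finite complexes whose Lie models are quasi-isomorphic as Leibniz algebras.
\end{theorem*}

We do not obtain a characterisation of the rigid morphisms to $\Lie$, and we make no claim about targets other than these three operads.

\medskip

\textbf{Structure.} In Section~\ref{sec:ass} we prove the splitting theorem for the associative operad, where the whole method can be seen through explicit formulas. In Section~\ref{sec:main} we prove it for the Lie operad, first for right modules and then for bimodules, and deduce the classification of rigid morphisms. Section~\ref{sec:examples} contains the applications, the case of morphisms to $\Lie$ and the Leibniz examples. The standard facts that we use about modules, Koszul duals and minimal models are stated in an Appendix.

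\medskip

\textbf{Notation and conventions.} The ground field $\kk$ has characteristic zero, and our reference for operads is~\cite{LV}. Operads and their modules are ungraded and vanish in arity zero, so algebras have no units. We call an operad $\PP$ \emph{reduced} if $\PP(1)=\kk$ and $\PP(2)$ is finite dimensional. Dg algebras are homologically $\mathbb Z$-graded, except for the Sullivan algebras of Section~\ref{sec:leib}, and two of them are \emph{quasi-isomorphic} if they are joined by a zig-zag of quasi-isomorphisms. We abbreviate `infinitesimal bimodule' to `bimodule', and write $\NN(B)=\NN\circ_\OO B$ for the value of a right $\OO$-module on an $\OO$-algebra $B$. Finally, $[m]=\{1,\ldots,m\}$, and $W(\tau)$ is the Hilbert series of a graded space $W$.

\section{The case of the associative operad}\label{sec:ass}

A retraction consists of one map in each arity. In this section we show how to obtain any finite number of these from a single linear functional in a large arity $m$, by grouping the $m$ variables into intervals and averaging over the ways of doing so.

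\subsection{Averaging over intervals}

A \emph{subdivision} $I_1|\cdots|I_k$ of an interval of integers is a partition of it into non-empty intervals, listed from left to right.

\begin{lemma}\label{lem:weights}
For each $K\geqslant1$ there are an integer $m$ and scalars $c(I_1|\cdots|I_k)$, indexed by the subdivisions of $[m]$ with $k\leqslant K$, such that $c([m])=1$ and, for $1\leqslant j\leqslant k<K$,
\begin{equation}\label{eq:merge}
c(I_1|\cdots|I_k)=\sum_{I_j=I'|I''}c(I_1|\cdots|I_{j-1}|I'|I''|I_{j+1}|\cdots|I_k).
\end{equation}
\end{lemma}

\begin{proof}
Put $a_k=2^{K-k}$ and $m=a_1$. We construct homogeneous polynomials $\varphi_k(z_1,\ldots,z_k)$ of degree $m$, divisible by $(z_1\cdots z_k)^{a_k}$, such that $\varphi_1=z_1^m$ and such that identifying any two consecutive variables in $\varphi_k$ gives $\varphi_{k-1}$. The coefficient of $z_1^{|I_1|}\cdots z_k^{|I_k|}$ in $\varphi_k$ is then the required scalar.

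Suppose $\varphi_1,\ldots,\varphi_{k-1}$ are given, and let $H_i$ be the hyperplane $z_i=z_{i+1}$. Since $a_{k-1}=2a_k$, the quotient
\[
\psi_i=\varphi_{k-1}(z_1,\ldots,\widehat{z_i},\ldots,z_k)/(z_1\cdots z_k)^{a_k}
\]
is a polynomial function on $H_i$. For $i\neq j$ the functions $\psi_i$ and $\psi_j$ agree on $H_i\cap H_j$, where both numerators become $\varphi_{k-2}$. The forms $z_i-z_{i+1}$ are part of a system of linear coordinates, and polynomials on coordinate hyperplanes that agree pairwise extend to the whole space, by inclusion and exclusion. Choose a homogeneous extension $\psi$ and set $\varphi_k=(z_1\cdots z_k)^{a_k}\psi$.
\end{proof}

For example, when $K=3$ we get $\varphi_1=z_1^4$, $\varphi_2=z_1^2z_2^2$ and $\varphi_3=z_1z_2z_3(z_1-z_2+z_3)$. Note that, by~\eqref{eq:merge}, the scalars attached to the subdivisions of any fixed length add up to $1$. The next observation lets us work with one $K$ at a time.

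\begin{lemma}\label{lem:compact}
Let $\OO$ be $\Lie$ or $\Ass$, and let $\iota:\OO\longrightarrow\NN$ be a morphism of right modules, or of bimodules. Suppose that for every $K$ there are equivariant maps $r:\NN(k)\longrightarrow\Ass(k)$, for $k\leqslant K$, which commute with the action of $\OO(2)$ in this range and satisfy $r\iota(x_1)=x_1$. Then $\iota$ has a retraction.
\end{lemma}

\begin{proof}
The conditions on $r$, taken in all arities, form a system of affine linear equations in the values of $r$ on a basis of $\NN$, each with finitely many terms. Every finite subsystem has a solution, so no linear combination of the equations reads $0=1$, and the whole system has a solution. Since $x_1$ generates $\OO$ as a right module, $r\iota$ is the canonical map $\OO\longrightarrow\Ass$. If $\OO=\Lie$, we compose $r$ with the PBW retraction $\Ass\longrightarrow\Lie$ of Appendix~\ref{app:modules}.
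\end{proof}

\subsection{The splitting theorem}

\begin{theorem}\label{thm:ass}
Every injective morphism $\iota:\Ass\longrightarrow\NN$ of right $\Ass$-modules, or of $\Ass$-bimodules, has a retraction.
\end{theorem}

Let $B_m$ be the associative algebra with generators $x_1,\ldots,x_m$ and relations $x_ix_j=0$ for $j\neq i+1$. For an interval $I\subseteq[m]$, let $e_I$ be the product of the $x_i$ with $i\in I$ in increasing order. Then $e_Ie_{I'}=e_{I\cup I'}$ if $I'$ immediately follows $I$, and $e_Ie_{I'}=0$ otherwise.

\begin{lemma}\label{lem:asstest}
The element $\iota(e_{[m]})$ of $\NN(B_m)$ is not zero.
\end{lemma}

\begin{proof}
If it were, we would have an identity in $\NN(m)$ of the form
\begin{equation}\label{eq:assid}
\iota(x_1\cdots x_m)=\sum_{j\neq i,\,i+1}n_{ij}(x_ix_j,\ldots),\qquad n_{ij}\in\NN(m-1),
\end{equation}
where the dots stand for the remaining variables. Let $F$ be the free associative algebra on $t,z_1,\ldots,z_m$. Being multilinear, the identity can be evaluated on any tensor $Y\in F^{\otimes m}$, and gives an equality in $\NN(F)$.

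Identify the tensor $\bigotimes_i t^{a_i}z_it^{b_i}$ with the monomial $\prod_i\xi_i^{a_i}\eta_i^{b_i}$ in commuting variables. Multiplying the $i$th factor by the $j$th, in this order, amounts to setting $\eta_i=\xi_j$. Hence the right hand side of~\eqref{eq:assid} vanishes on
\[
Y=\prod_{j\neq i,\,i+1}(\eta_i-\xi_j).
\]
The product of all the factors of $Y$ is obtained by setting $\eta_i=\xi_{i+1}$ for all $i<m$, and so it is a non-zero element of $F$. This contradicts the injectivity of $F\longrightarrow\NN(F)$, which holds because $F$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ass}]
Fix $K$, and take $m$ and $c$ from Lemma~\ref{lem:weights} applied to $K+2$. Choose a functional $\lambda$ on $\NN(B_m)$ with $\lambda\iota(e_{[m]})=1$. For $n\in\NN(k)$, a permutation $\sigma\in S_k$ and intervals $I_1,\ldots,I_k$, write $n_\sigma(I_1,\ldots,I_k)\in\NN(B_m)$ for the result of substituting $e_{I_j}$ for $x_{\sigma(j)}$ in $n$, for all $j$. In the case of right modules we set
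\begin{equation}\label{eq:right}
r(n)=\sum_{\sigma\in S_k}\ \sum_{[m]=I_1|\cdots|I_k}c(I_1|\cdots|I_k)\,\lambda\big(n_\sigma(I_1,\ldots,I_k)\big)\;x_{\sigma(1)}\cdots x_{\sigma(k)}.
\end{equation}
This is equivariant, and $r\iota(x_1)=x_1$. Let $n'$ be obtained from $n$ by substituting $x_ax_b$ for $x_a$, where $x_b$ is a new variable. By the multiplication rule for the $e_I$, a word occurs in $r(n')$ only if $x_b$ immediately follows $x_a$ in it. In that case the two corresponding intervals merge and, by~\eqref{eq:merge}, the coefficient of the word equals the coefficient in $r(n)$ of the word with $x_b$ deleted. Thus $r$ commutes with the right action.

In the case of bimodules we use two more intervals, and set
\begin{equation}\label{eq:both}
r(n)=\sum_{\sigma\in S_k}\ \sum_{[m]=I_0|\cdots|I_{k+1}}c(I_0|\cdots|I_{k+1})\,\lambda_{I_0,I_{k+1}}\big(n_\sigma(I_1,\ldots,I_k)\big)\;x_{\sigma(1)}\cdots x_{\sigma(k)},
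\end{equation}
where $\lambda_{L,R}(\nu)=\lambda(e_L\,\nu\,e_R)$. The previous argument shows that $r$ commutes with the right action, and $r\iota(x_1)=\sum c(I_0|I_1|I_2)\,x_1=x_1$. A word occurs in $r(x_b\,n)$ only if it begins with $x_b$. The interval substituted for $x_b$ then merges with $I_0$, and~\eqref{eq:merge} gives $r(x_b\,n)=x_b\,r(n)$. In the same way $r(n\,x_b)=r(n)\,x_b$. We conclude by Lemma~\ref{lem:compact}.
\end{proof}

The averaging will carry over to Lie algebras unchanged. Two other points need new arguments:
\begin{enumerate}
\item The tensor $Y$ used that a word has two ends, which can be modified independently. For Lie polynomials, we will obtain $Y$ by counting dimensions.
\item The functionals $\lambda_{L,R}$ used the left and the right multiplication separately. With only a bracket at our disposal, we will need $\lambda$ to be invariant under most of the generators.
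\end{enumerate}

\section{The Lie operad and the rigidity theorem}\label{sec:main}

The first two parts of this section prove the following result, and the last one applies it to dg algebras.

\begin{theorem}\label{thm:lie}
Every injective morphism $\iota:\Lie\longrightarrow\NN$ of right $\Lie$-modules, or of $\Lie$-bimodules, has a retraction.
\end{theorem}

We write $[y_1,\ldots,y_m]=[\cdots[[y_1,y_2],y_3],\ldots,y_m]$. From now on, $B_m$ is the Lie algebra with generators $x_1,\ldots,x_m$ and relations $[x_i,x_j]=0$ for $|i-j|\geqslant2$, and $e_I=[x_a,\ldots,x_b]$ for an interval $I=\{a,\ldots,b\}$. For disjoint intervals we have
\begin{equation}\label{eq:bracket}
[e_I,e_{I'}]=\begin{cases}
e_{I\cup I'}&\text{if $I'$ immediately follows $I$},\\
-e_{I\cup I'}&\text{if $I'$ immediately precedes $I$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Indeed, the last case is clear, and the first follows by induction on $|I'|$ from the Jacobi identity, since the last letter of $I'$ commutes with $e_I$ when $|I'|\geqslant2$.

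\subsection{Right modules}

For a Lie algebra $F$ and $j<i$, let $\kappa_{ji}:F^{\otimes m}\longrightarrow F^{\otimes(m-1)}$ be the map that replaces the factor $y_i$ by $[y_j,y_i]$ and deletes $y_j$.

\begin{lemma}\label{lem:free}
For each $m$ there are a free Lie algebra $F$ and a tensor $Y=\sum y_1\otimes\cdots\otimes y_m$ in $F^{\otimes m}$ such that $\kappa_{ji}(Y)=0$ whenever $j\leqslant i-2$, while $\sum[y_1,\ldots,y_m]\neq0$.
\end{lemma}

\begin{proof}
Let $Z_1,\ldots,Z_m$ be two-dimensional spaces, let $F_i$ be the free Lie algebra on $Z_1\oplus\cdots\oplus Z_i$, and put $F=F_m$ and $F_0=F_{-1}=0$. All spaces below are $\mathbb N^m$-graded. Let $J_i$ be the kernel of the projection $F_i\longrightarrow F_{i-1}$. By Lazard elimination~\cite[Chapter~0]{Reu}, it is the free Lie algebra on the free $U(F_{i-1})$-module $W=U(F_{i-1})\otimes Z_i$. It is therefore a summand of the free module $\bigoplus_{k\geqslant1}W^{\otimes k}$ and, being graded, it is itself free. Write
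\[
J_i=U(F_{i-1})\otimes G_i,\qquad E_i=U(F_{i-2})\otimes G_i\subseteq J_i .
\]
Since $F_{i-1}=J_{i-1}\oplus F_{i-2}$, the PBW theorem shows that the multiplication $J_{i-1}\otimes U(F_{i-2})\longrightarrow U(F_{i-1})$ is injective. Hence the bracket $J_{i-1}\otimes E_i\longrightarrow J_i$ is injective and, by induction, so is the map
\[
E_1\otimes\cdots\otimes E_m\longrightarrow F,\qquad y_1\otimes\cdots\otimes y_m\longmapsto[y_1,\ldots,y_m].
\]
On the other hand, $[E_j,E_i]\subseteq E_i$ when $j\leqslant i-2$, so the maps $\kappa_{ji}$ restrict to a graded map
\[
\kappa:\bigotimes_lE_l\longrightarrow\bigoplus_{j\leqslant i-2}\ \bigotimes_{l\neq j}E_l .
\]
It remains to see that $\kappa$ has a non-zero kernel.

We evaluate Hilbert series at positive real numbers $\tau=(\tau_1,\ldots,\tau_m)$ for which all the numbers $\varepsilon_i=1-2(\tau_1+\cdots+\tau_i)$ are positive. The series converge, because $U(F_i)(\tau)=1/\varepsilon_i$. By the PBW theorem and the inequality $-\log(1-y)\leqslant2y$ for $0\leqslant y\leqslant1/2$, we have $\log(1/\varepsilon_i)\leqslant2F_i(\tau)$. Thus, with $\varepsilon_0=1$,
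\[
E_i(\tau)\geqslant G_i(\tau)=\varepsilon_{i-1}\big(F_i(\tau)-F_{i-1}(\tau)\big)
\]
tends to infinity if we fix $\tau_1,\ldots,\tau_{i-1}$ and let $\varepsilon_i$ tend to zero. Choosing the $\tau_i$ one after the other, we may arrange that $E_i(\tau)>m^2$ for all $i$. If $\kappa$ were injective, comparing the Hilbert series of its domain and codomain would give $1\leqslant\sum_{j\leqslant i-2}1/E_j(\tau)<1$.
\end{proof}

\begin{prop}\label{prop:right}
Theorem~\ref{thm:lie} holds for right modules. In particular, $\iota:\g\longrightarrow\NN(\g)$ is injective for every Lie algebra $\g$.
\end{prop}

\begin{proof}
If $\iota(e_{[m]})$ were zero in $\NN(B_m)$, there would be an identity
\[
\iota[x_1,\ldots,x_m]=\sum_{j\leqslant i-2}n_{ji}([x_j,x_i],\ldots)
\]
in $\NN(m)$. Evaluating it on the tensor of Lemma~\ref{lem:free} contradicts the injectivity of $F\longrightarrow\NN(F)$. We may therefore choose $\lambda$ with $\lambda\iota(e_{[m]})=1$ and define $r:\NN(k)\longrightarrow\Ass(k)$ by~\eqref{eq:right}.

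Let $n'$ be obtained from $n$ by substituting $[x_a,x_b]$ for $x_a$. By~\eqref{eq:bracket}, a word occurs in $r(n')$ only if it contains $x_ax_b$ or $x_bx_a$. By~\eqref{eq:merge}, its coefficient is that of the word with $x_b$ deleted in $r(n)$, taken with a plus sign in the first case and a minus sign in the second. So $r(n')$ is obtained from $r(n)$ by substituting $x_ax_b-x_bx_a$ for $x_a$, and Lemma~\ref{lem:compact} applies.
\end{proof}

\subsection{Bimodules}

Proposition~\ref{prop:right} allows us to test identities on Lie algebras that are not free. We use solvable ones, whose enveloping algebras grow slowly enough for a second dimension count.

\begin{lemma}\label{lem:solvable}
For each $m\geqslant3$ there are a Lie algebra $\g$, subspaces $V_1,\ldots,V_m$ of $\g$ with $[V_j,V_i]=0$ for $j\leqslant i-2$, and a tensor $\sum u\otimes y_1\otimes\cdots\otimes y_m$ in $U(\g)\otimes V_1\otimes\cdots\otimes V_m$ such that
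\[
\sum uy_i\otimes y_1\otimes\cdots\otimes\widehat{y_i}\otimes\cdots\otimes y_m=0\quad\text{for $1<i<m$},\qquad\sum\ad(u)[y_1,\ldots,y_m]\neq0 .
\]
\end{lemma}

\begin{proof}
Take spaces $V_j$ of dimension $2m$. We define $\g_0=0$ and $\g_j=\g_{j-1}\ltimes M_j$, where the $M_j$ are abelian ideals given by
\[
M_1=V_1,\qquad M_{j+1}=S(M_j)\otimes V_{j+1}.
\]
Here $S$ is the unital symmetric algebra, and $\g_j$ acts on $M_{j+1}$ through the first factor: $M_j$ acts by multiplication, and $\g_{j-1}$ by derivations. We put $\g=\g_m$ and identify $V_{j+1}$ with $1\otimes V_{j+1}$. This subspace commutes with $\g_{j-1}$, as required.

Everything is graded by the number of factors from $V_1$. Let $M_j^0$ and $M_j^1$ be the parts of $M_j$ of degree zero and one, and let $\h_j=\h_{j-1}\ltimes M_j^0$ be the part of $\g_j$ of degree zero. We claim that
\[
T_j:U(\h_{j-1})\otimes V_1\otimes\cdots\otimes V_j\longrightarrow M_j^1,\qquad u\otimes y_1\otimes\cdots\otimes y_j\longmapsto\ad(u)[y_1,\ldots,y_j]
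\]
is injective. This is clear for $j=1$. We have $U(\h_j)=S(M_j^0)\otimes U(\h_{j-1})$ and, for $s\in S(M_j^0)$ and $u\in U(\h_{j-1})$,
\[
T_{j+1}(su\otimes y_1\otimes\cdots\otimes y_{j+1})=s\,T_j(u\otimes y_1\otimes\cdots\otimes y_j)\otimes y_{j+1}.
\]
The multiplication $S(M_j^0)\otimes M_j^1\longrightarrow S(M_j)$ is injective, so the claim follows by induction.

Now place every $V_j$ in degree one. If a positively graded space $W$ has $W(1/2)<\infty$, then $S(W)(1/2)<\infty$. By induction, the Hilbert series of $U=U(\h_{m-1})$ converges at $1/2$. For $1<i<m$ we have $V_i\subseteq\h_{m-1}$, so the operations $u\otimes y_i\longmapsto uy_i$ give a graded map
\[
U\otimes\bigotimes_lV_l\longrightarrow\bigoplus_{1<i<m}U\otimes\bigotimes_{l\neq i}V_l .
\]
At $1/2$, the Hilbert series of the codomain is $(m-2)/m$ times that of the domain. The kernel is thus non-zero and, since $T_m$ is injective, any non-zero element of it will do.
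\end{proof}

For the rest of this part $\NN$ is a bimodule, so that $\NN(B_m)$ is a $B_m$-module, and $m\geqslant3$.

\begin{cor}\label{cor:lambda}
There is a functional $\lambda$ on $\NN(B_m)$ with $\lambda\iota(e_{[m]})=1$ and $\lambda\circ\ad x_i=0$ for $1<i<m$.
\end{cor}

\begin{proof}
Otherwise $\iota(e_{[m]})$ lies in the sum of the images of these operators $\ad x_i$. Taking multilinear parts, we get an identity in $\NN(m)$ of the form
\[
\iota[x_1,\ldots,x_m]=\sum_{j\leqslant i-2}n_{ji}([x_j,x_i],\ldots)+\sum_{1<i<m}[x_i,n_i(x_1,\ldots,\widehat{x_i},\ldots,x_m)].
\]
With the notation of Lemma~\ref{lem:solvable}, substitute $y_l$ for $x_l$, act by $u$, and sum. The right hand side becomes zero in $\NN(\g)$, and the left hand side becomes the image of a non-zero element of $\g$. This contradicts Proposition~\ref{prop:right}.
\end{proof}

Given a subdivision $[m]=L|C|R$, with $L=\{1,\ldots,s\}$ and $R=\{s'+1,\ldots,m\}$, we define
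\[
\lambda_{L,R}=\lambda\circ\ad x_1\circ\cdots\circ\ad x_s\circ(-\ad x_m)\circ\cdots\circ(-\ad x_{s'+1}).
\]

\begin{lemma}\label{lem:ends}
We have $\lambda_{L,R}\,\iota(e_C)=1$ and, for every interval $I\subsetneq C$,
\[
\lambda_{L,R}\circ\ad e_I=\begin{cases}
\lambda_{L\cup I,R}&\text{if $I$ is an initial segment of $C$},\\
-\lambda_{L,I\cup R}&\text{if $I$ is a final segment of $C$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:bracket}. For the second, suppose first that $I=\{i\}$. If $i=s'$ the formula holds by definition. If $i<s'$, then $x_i$ commutes with the letters of $R$, which settles the case $i=s+1$. If $s+1<i<s'$, it also commutes with the letters of $L$, and we use that $\lambda\circ\ad x_i=0$.

Now let $I=I'|\{b\}$, so that $\ad e_I=\ad e_{I'}\circ\ad x_b-\ad x_b\circ\ad e_{I'}$, and argue by induction on $|I|$. If $I$ is initial, then $b$ is not an end of $C$, so the second term contributes zero and the first gives $\lambda_{L\cup I',R}\circ\ad x_b=\lambda_{L\cup I,R}$. If $I$ is final, then $I'$ contains no end of $C$, so the first term contributes zero and the second gives $\lambda_{L,\{b\}\cup R}\circ\ad e_{I'}=-\lambda_{L,I\cup R}$. In the remaining case both terms contribute zero.
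\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Only the case of bimodules remains. Fix $K$, take $m$ and $c$ from Lemma~\ref{lem:weights} applied to $K+2$, and define $r:\NN(k)\longrightarrow\Ass(k)$ by~\eqref{eq:both}, using the functionals above. This commutes with the right action, as in Proposition~\ref{prop:right}, and $r\iota(x_1)=x_1$ by Lemma~\ref{lem:ends}. By the same lemma, a word occurs in $r([x_b,n])$ only if it begins or ends with $x_b$. The interval substituted for $x_b$ then merges with the first interval of the subdivision, or with the last one and with a minus sign. Equation~\eqref{eq:merge} gives $r([x_b,n])=x_b\,r(n)-r(n)\,x_b$, and Lemma~\ref{lem:compact} finishes the proof.
\end{proof}

\subsection{Rigid morphisms}

We can now state our main result in full.

\begin{theorem}\label{thm:main}
Let $f:\PP\longrightarrow\QQ$ be a morphism of reduced operads, where $\QQ$ is $\Com$ or $\Ass$. The following conditions are equivalent:
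\begin{enumerate}
\item $f$ is rigid,
\item $f$ detects formality,
\item $f$ detects formality of positively graded algebras,
\item $f^!:\QQ^!\longrightarrow\PP^!$ is injective,
\item $f^!$ has a retraction as a morphism of $\QQ^!$-bimodules.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a special case of the main technical result of~\cite{CPRW}, and the implication from (5) to (1) is their argument. We include a proof since it is short in this case.

\begin{lemma}\label{lem:gauge}
Let $\h\subseteq\g$ be graded Lie algebras that are the products of their components of weights $w\geqslant1$, and suppose the inclusion has a weight preserving retraction of $\h$-modules. If $x,y\in\h$ and $y=e^{\ad a}x$ for some $a\in\g$ of degree zero, then the same holds for some $a\in\h$ of degree zero.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the kernel of the retraction. By induction on the weight, we can write $e^a=e^be^c$ with $b\in\h$ and $c\in\mathfrak m$. Then
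\[
e^{-\ad b}y-x=[c,x]+\tfrac12[c,[c,x]]+\cdots .
\]
The left hand side is in $\h$, and $[c,x]$ is in $\mathfrak m$. If $[c,x]$ were not zero, its component of lowest weight would lie in both. So $[c,x]=0$ and $y=e^{\ad b}x$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $f:\PP\longrightarrow\QQ$ be a morphism of reduced operads, where $\QQ$ is $\Com$, $\Ass$ or $\Lie$. If $f^!$ is not injective, there is a positively graded dg $\QQ$-algebra that is not formal, but is formal as a $\PP$-algebra.
\end{lemma}

\begin{proof}
In $\QQ^!$, multiplication by a new variable is injective, so the ideal $\ker f^!$ is non-zero in some arity $n\geqslant3$. Dually, there is a non-zero functional $\gamma$ on $\QQ^\ac(n)$ that vanishes on the image of $\PP^\ac(n)$. Extend it to the top degree of the bar construction $\B\QQ(n)$.

Let $V$ have a basis $v_1,\ldots,v_n$ in degree two and zero operations. Consider its bar--cobar resolutions $R_\QQ=\QQ(\B\QQ(V))$ and $R_\PP=\PP(\B\PP(V))$. The map $R_\PP\longrightarrow R_\QQ$ is a quasi-isomorphism of $\PP$-algebras. The generators of $R_\QQ$ that are multilinear in $v_1,\ldots,v_n$ form a shifted copy of $\B\QQ(n)$. We view $\gamma$ as a functional on $R_\QQ$, zero on decomposables and on generators of all other degrees and multidegrees. It vanishes on boundaries, since it lives in the top degree of $\B\QQ(n)$. We can thus form the dg $\QQ$-algebra
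\[
A=R_\QQ\oplus\kk z,\qquad d_A(a)=da+\gamma(a)z,
\]
where $z$ is a cycle of degree $3n-2$ whose products with all elements vanish. Its homology is $V\oplus\kk z$, with zero product for degree reasons.

Pulling back $\gamma$ defines in the same way a $\PP$-algebra $A'=R_\PP\oplus\kk z$ and a quasi-isomorphism $A'\longrightarrow A$. This pull-back vanishes on the top cycles $\PP^\ac(n)$ of $\B\PP(n)$, so it has the form $\beta\circ d$ for a functional $\beta$ on $R_\PP$ that is zero on decomposables. The map $a\longmapsto a-\beta(a)z$ identifies $A'$ with the product $R_\PP\times\kk z$. Hence $A$ is formal as a $\PP$-algebra.

If $A$ were formal as a $\QQ$-algebra, it would be quasi-isomorphic to an algebra with zero product, and the map from $H(A)$ to the homology of the bar construction $\QQ^\ac(A)$ would be injective. Choose $\xi\in\QQ^\ac(n)\subseteq\QQ^\ac(V)$ with $\gamma(\xi)\neq0$. The unit of the bar--cobar adjunction sends $\xi$ to a cycle of $\QQ^\ac(R_\QQ)$. Its linear term is the generator $\xi$, and its other terms involve only generators of arity less than $n$, on which $\gamma$ vanishes. The boundary of the same element in $\QQ^\ac(A)$ is therefore $\gamma(\xi)z$. So $A$ is not formal.
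\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (1) implies (2) and that (2) implies (3). Lemma~\ref{lem:necessary} shows that (3) implies (4). Since $\QQ^!$ is $\Lie$ or $\Ass$, Theorems~\ref{thm:lie} and~\ref{thm:ass} show that (4) implies (5).

Assume (5), and let $A$ and $A'$ be dg $\QQ$-algebras that are quasi-isomorphic as $\PP$-algebras. By Lemma~\ref{lem:models} they have minimal models $x,y\in\Def_\QQ(H)$ that are conjugate in $\Def_\PP(H)$. By the description~\eqref{eq:def} of these Lie algebras, the bracket of an element of $\Def_\QQ(H)$ with an element of $\Def_\PP(H)$ uses only the bimodule structure of $\PP^!$. A retraction $r$ of $f^!$ thus gives a retraction $r\otimes\id$ of $\Def_\QQ(H)$-modules. By Lemma~\ref{lem:gauge}, $x$ and $y$ are conjugate in $\Def_\QQ(H)$, so $A$ and $A'$ are quasi-isomorphic.
\end{proof}

\section{Applications and examples}\label{sec:examples}

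\subsection{Universal envelopes and some classical morphisms}

\begin{cor}\label{cor:envelope}
Let $\Lie\longrightarrow\OO$ be an injective morphism of operads. For every Lie algebra $\g$, the map from $\g$ to its universal enveloping $\OO$-algebra has a natural retraction of $\g$-modules. The same holds for associative algebras, their bimodules, and injective morphisms $\Ass\longrightarrow\OO$.
\end{cor}

\begin{proof}
The envelope is $\OO\circ_\Lie\g$, so it suffices to evaluate on $\g$ the retraction given by Theorem~\ref{thm:lie}. In the associative case we use Theorem~\ref{thm:ass}.
\end{proof}

\begin{remark}\label{rem:zinb}
The corollary fails for commutative algebras. A Zinbiel algebra has an operation $\succ$ such that $a\succ(b\succ c)=(ab)\succ c$, where $ab=a\succ b+b\succ a$. The resulting morphism $\Com\longrightarrow\Zinb$ is injective, since $t\kk[t]$ is a Zinbiel algebra for $a\succ b=\int_0^ta\,db$. However, an idempotent satisfies $e=2\,e\succ e$, so that $e\succ e=2\,e\succ(e\succ e)=2\,e\succ e$ and $e=0$.
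\end{remark}

A morphism of reduced operads with the PBW property of~\cite{DT} makes its codomain a free right module, with the identity among the generators, so it is injective. We obtain the following.

\begin{cor}
A morphism from a reduced operad to $\Com$ or $\Ass$ whose dual has the PBW property is rigid.\qed
\end{cor}

In the other direction, the criterion often fails already in arity three. The operads of Jordan and Malcev algebras have no relations there, so that $\PP^!(3)=0$. For pre-Lie and alternative algebras, $\PP^!(3)$ has dimension $3$ and $5$, respectively, which is less than $\dim\Ass(3)$. By Lemma~\ref{lem:necessary}, there are non-formal commutative dg algebras that are formal as Jordan algebras, and non-formal dg Lie algebras that are formal as Malcev algebras. Likewise, neither the pre-Lie nor the alternative algebra underlying an associative dg algebra detects its formality.

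\subsection{Formality of Lie algebras}

Although $\Com\longrightarrow\PP^!$ need not split when it is injective, it always has a splitting that depends on positive weights assigned to the inputs. This is enough to run the obstruction argument of Saleh~\cite{Saleh}, which we phrase with the weight derivation used by Kaledin~\cite{Kaledin}.

\begin{theorem}\label{thm:formal}
A morphism of reduced operads $f:\PP\longrightarrow\Lie$ detects formality of positively graded dg Lie algebras if and only if $f^!:\Com\longrightarrow\PP^!$ is injective.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:necessary}. Suppose it holds. The free $\PP^!$-algebra on one generator $t$ is then a graded $\kk[t]$-module containing $t\kk[t]$. After inverting $t$ and choosing a complement, we find a graded $\kk[t]$-linear map $\lambda$ from it to $\kk[t,t^{-1}]$ that is the identity on $t\kk[t]$. For $n\in\PP^!(k)$ and positive integers $p_1,\ldots,p_k$, define a scalar by
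\[
\lambda\big(n(t^{p_1},\ldots,t^{p_k})\big)=r_{p_1,\ldots,p_k}(n)\,t^{p_1+\cdots+p_k}.
\]
These functionals are equivariant, take the value $1$ on the commutative product of $k$ variables, and satisfy
\begin{equation}\label{eq:weighted}
r_{\ldots,p,p',\ldots}\big(n(\ldots,xx',\ldots)\big)=r_{\ldots,p+p',\ldots}(n),\qquad r_{p,p_1,\ldots,p_k}(x\,n)=r_{p_1,\ldots,p_k}(n).
\end{equation}

Let $L$ be a positively graded dg Lie algebra that is formal as a $\PP$-algebra. Write $H$ for its homology, $\h=\Def_\Lie(H)$ and $\g=\Def_\PP(H)$, and let $\mu\in\h$ be the bracket of $H$. Using~\eqref{eq:def}, define a retraction $r:\g\longrightarrow\h$ by applying $r_{p_1,\ldots,p_k}$ to the component whose inputs lie in $H_{p_1},\ldots,H_{p_k}$. Since $[H_p,H_{p'}]\subseteq H_{p+p'}$, the equations~\eqref{eq:weighted} give $r[a,\mu]=[r(a),\mu]$ for all $a\in\g$.

By Lemma~\ref{lem:models}, a minimal model $x\in\h$ of $L$ has the form $x=e^{\ad a}\mu$ with $a\in\g$. Let $\partial$ be the derivation of $\g$ that is multiplication by $w$ in weight $w$. Since $\partial\mu=\mu$, we get
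\[
\partial x-x=[b,x],\qquad\text{where}\quad b=\frac{e^{\ad a}-1}{\ad a}(\partial a).
\]
Suppose that $x=\mu+x_w+\cdots$ with $w\geqslant2$. In weight $w$ this equation reads $(w-1)x_w=[b_{w-1},\mu]$. Applying $r$, we find $c\in\h$ of weight $w-1$ with $x_w=[c,\mu]$. Then $e^{-\ad c}x$ agrees with $\mu$ up to weight $w$, and it is still conjugate to $\mu$ in $\g$. We may iterate, and the product of the resulting exponentials converges. Hence $x$ is conjugate to $\mu$ in $\h$, and $L$ is formal.
\end{proof}

\subsection{Lie algebras as Leibniz algebras}\label{sec:leib}

The Koszul dual of $\Leib\longrightarrow\Lie$ is the injective morphism $\Com\longrightarrow\Zinb$, so Theorem~\ref{thm:formal} applies to it. We now show that it is not rigid. In this part $\kk=\mathbb Q$, and we refer to~\cite{FHT} for Sullivan and Lie models.

\begin{theorem}\label{thm:leib}
For each $s\geqslant1$ there are simply connected finite complexes $X_t$, indexed by $t\in\mathbb Q^s$, whose Lie models are all quasi-isomorphic as dg Leibniz algebras. For $t\neq0$, the space $X_t$ is not rationally equivalent to $X_0$, and the set of $t'$ for which it is rationally equivalent to $X_{t'}$ is contained in finitely many lines through the origin.
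\end{theorem}

Let $A=(\Lambda W,d)$ be a simply connected minimal Sullivan algebra of finite type. It is dual to the minimal model of a positively graded dg Lie algebra. The restriction of this model along $\Leib\longrightarrow\Lie$ is dual to the free Zinbiel algebra $Z(A)=\Zinb(W)$, with the differential that makes $\Lambda^+W\longrightarrow\Zinb(W)$ a chain map. Since $\Leib$ is Koszul, an isomorphism $Z(A)\cong Z(A')$ implies that the two dg Lie algebras are quasi-isomorphic as Leibniz algebras.

We look for a non-zero cohomology class of $A$ that dies in $Z(A)$. For ungraded Lie algebras such classes are known: the Cartan class of a simple Lie algebra vanishes in Leibniz cohomology~\cite{Pir}, and the nilpotent Lie algebras of Cornulier~\cite{Cor} give further examples. For spaces, the phenomenon is related to the failure of BV exactness in the sense of~\cite{KNWY}. Our construction adapts the idea behind Reiffen's counterexample to the Poincar\'e lemma~\cite{Reiffen}, that a function which is not quasi-homogeneous can survive on its critical locus.

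Let $B=\Lambda(x,y_1,y_2,y_3,w_1,w_2,w_3)$, with $|x|=|y_i|=2$, $|w_i|=3$ and $dw_i=xy_i$. Put
\[
\omega=y_1w_2w_3-y_2w_1w_3+y_3w_1w_2,\qquad c=x^4+y_1^4+y_2^4+y_3^4+\omega .
\]
Since $x\omega=d(w_1w_2w_3)$, both are cocycles of degree $8$. Let $\Omega$ be the dg module of K\"ahler differentials of $B$, with its universal derivation $\delta$ of degree zero. It is free on the elements $\delta u$, where $u$ runs through the seven generators. Adjoin to $B$ generators $p_u$ of degree $7-|u|$ to obtain an algebra $A$, and define $dp_u$ by requiring that
\[
d\alpha=\delta c,\qquad\text{where}\quad\alpha=\sum_up_u\,\delta u\in A\otimes_B\Omega .
\]
Then $\sum(d^2p_u)\,\delta u=d^2\alpha=\delta dc=0$, so $d^2=0$. The elements $dp_u$ are decomposable, and $A$ is a minimal Sullivan algebra with generators in degrees $2$ to $5$.

\begin{lemma}\label{lem:class}
The class of $c$ is non-zero in $H^8(A)$, and it is zero in $H^8(Z(A))$.
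\end{lemma}

\begin{proof}
The operation $\succ$ makes $Z(A)$ a dg $A$-module, and the formula $ab=a\succ b+(-1)^{|a||b|}b\succ a$ says that $B^+\longrightarrow Z(A)$ is a derivation. It induces a chain map $A\otimes_B\Omega\longrightarrow Z(A)$ that sends the boundary $\delta c$ to $c$. This proves the second claim.

Suppose that $c=dg$ in $A$. A product of two of the $p_u$ has degree at least $8$, so $g=g_0+\sum p_u\theta(u)$, where $g_0\in B^7$ and $\theta$ is a derivation of $B$ of degree zero. The definition of $dp_u$ gives
\[
c=dg=dg_0+\theta(c)+\sum_u(-1)^{|p_u|}p_u\,(d\theta-\theta d)(u).
\]
Hence $\theta$ commutes with $d$, and $c-\theta(c)=dg_0$ lies in the ideal $(xy_1,xy_2,xy_3)$ of $\kk[x,y_1,y_2,y_3]$. For degree reasons $\theta$ is linear on generators, and it preserves the span of the $xy_i$. So $\theta(x)$ is a multiple of $x$, and each $\theta(y_i)$ is a combination of the $y_j$. Comparing the terms that involve only $x$, and those that involve only the $y_j$, we find $\theta(x)=x/4$ and $\theta(y_i)=y_i/4$. This forces $\theta(w_i)=w_i/2$, and so $c-\theta(c)=-\omega/4$, a contradiction.
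\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leib}]
Let $A_s=A^{\otimes s}$, let $c_i$ and $\alpha_i$ be the copies of $c$ and $\alpha$ in the $i$th factor, and put $c_t=\sum t_ic_i$. By Lemma~\ref{lem:class}, the class of $c_t$ in $H^8(A_s)$ is non-zero for $t\neq0$. The minimal model $M$ of the finite dimensional algebra $A_s/A_s^{\geqslant11}$ is obtained from $A_s$ by adjoining generators of degree at least $10$. The minimal Sullivan algebra
\[
M_t=M\otimes\Lambda(v),\qquad|v|=7,\quad dv=c_t,
\]
has finite dimensional cohomology, so it is the model of a simply connected finite complex $X_t$. By Lemma~\ref{lem:class} we have $c_t=d\zeta$ for some $\zeta\in Z(M)$, and $v\longmapsto v+\zeta$ defines an isomorphism $Z(M_t)\longrightarrow Z(M_0)$. This proves the first assertion.

An isomorphism $M_t\longrightarrow M_{t'}$ restricts to an automorphism of $A_s$, which is the subalgebra generated in degrees at most $6$. It sends $v$ to a non-zero multiple of $v$ plus an element of $A_s$, so it sends the class of $c_t$ to a non-zero multiple of that of $c_{t'}$. In particular, $t=0$ if and only if $t'=0$, and it remains to show that the class of $c_t$ has a finite orbit under the linear algebraic group $\operatorname{Aut}(A_s)$. The Lie algebra of this group consists of the derivations $\theta$ of degree zero that commute with $d$. Each of them defines an $A_s$-linear chain map $\delta u\longmapsto\theta(u)$, which sends $d\alpha_i=\delta c_i$ to $\theta(c_i)$. So $\theta(c_i)$ is a boundary, and the identity component of the group fixes the class of $c_t$.
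\end{proof}

\appendix

\section{Background on operads}

\subsection{Modules and bimodules}\label{app:modules}

A \emph{right module} over an operad $\OO$ is a symmetric sequence $\NN$ with partial compositions $n\circ_io$, for $n\in\NN$ and $o\in\OO$. An \emph{infinitesimal bimodule} also has partial compositions $o\circ_in$. In each case one imposes all the axioms of an operad that make sense with exactly one entry from $\NN$. We think of $\NN(k)$ as a space of multilinear expressions in $x_1,\ldots,x_k$. The right action substitutes an operation for a variable, and the left action combines an expression with new variables. The codomain of a morphism of operads is a bimodule over its domain.

For an $\OO$-algebra $B$, the space $\NN(B)$ is spanned by the symbols $n(b_1,\ldots,b_k)$, which are multilinear and equivariant, modulo the identification of the right action on $\NN$ with the operations of $B$. We have $\OO(B)=B$, and $\NN(B)$ is a $B$-module when $\NN$ is a bimodule. If $B$ is free on $V$, then $\NN(B)=\bigoplus_k\NN(k)\otimes_{S_k}V^{\otimes k}$, which is exact in $\NN$.

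For a Lie algebra $\g$, symmetrisation is a natural isomorphism of $\g$-modules $S(\g)\longrightarrow U(\g)$. Projecting onto $S^1(\g)=\g$ and taking multilinear parts in free Lie algebras gives the \emph{PBW retraction} $\Ass\longrightarrow\Lie$, which is thus a morphism of $\Lie$-bimodules.

\subsection{Koszul duals and minimal models}

Let $\PP$ be a reduced operad. Its bar construction $\B\PP(n)$ is concentrated in degrees at most $n-1$, and we write $\PP^\ac(n)$ for the cycles of degree $n-1$. These depend only on $\PP(2)$ and on the kernel of the map from the free operad on $\PP(2)$ to $\PP$ in arity three. They form the Koszul dual cooperad of these quadratic data, whose linear dual is, up to suspension, the operad $\PP^!$; see~\cite[Chapter~7]{LV}. In particular, $f^!$ is injective if and only if $\PP^\ac\longrightarrow\QQ^\ac$ is surjective.

Put $\CC=\PP^\ac$. A \emph{$\CC$-structure} on a complex $A$ is a square zero coderivation of the cofree coalgebra $\CC(A)$ extending the differential of $A$, and an \emph{$\infty$-morphism} is a morphism of the resulting dg coalgebras. The latter is invertible as soon as its linear term is. Every dg $\PP$-algebra has a $\CC$-structure, given by its bar construction, and both notions restrict along the map $\PP^\ac\longrightarrow\QQ^\ac$. We use two standard results.
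\begin{enumerate}
\item Given a $\CC$-structure on $A$, there is one on $H(A)$, called a \emph{minimal model}, together with $\infty$-morphisms in both directions whose linear terms are quasi-isomorphisms. This does not require $\PP$ to be Koszul~\cite{Berglund}.
\item Two dg algebras over a Koszul operad are quasi-isomorphic if and only if their minimal models are $\infty$-isomorphic~\cite[Sections~10.4 and~11.4]{LV}.
\end{enumerate}

For a graded space $H$, the coderivations of $\CC(H)$ with zero linear term form the graded Lie algebra
\begin{equation}\label{eq:def}
\Def_\PP(H)=\prod_{k\geqslant2}\big(\PP^!(k)\otimes\End_{sH}(k)\big)^{S_k},
\end{equation}
where $sH$ is the suspension of $H$ and the $k$th factor has weight $k-1$. Its bracket is a signed sum of partial compositions, taken in both tensor factors at once. The $\CC$-structures on $H$ are the elements $x$ of degree $-1$ with $[x,x]=0$, and their restriction along $f$ is given by $f^!\otimes\id$. The automorphisms of $\CC(H)$ whose linear term is the identity are the exponentials of the elements $a$ of degree zero. They act by $x\longmapsto e^{\ad a}x$, and we call two structures related in this way \emph{conjugate}.

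\begin{lemma}\label{lem:models}
Let $f:\PP\longrightarrow\QQ$ be a morphism of reduced operads, and let $A$ and $A'$ be dg $\QQ$-algebras that are quasi-isomorphic as $\PP$-algebras. Given minimal models $x$ of $A$ and $y$ of $A'$, there is a linear identification of $H(A')$ with $H=H(A)$ for which the images of $x,y\in\Def_\QQ(H)$ are conjugate in $\Def_\PP(H)$.
\end{lemma}

\begin{proof}
The restrictions of $x$ and $y$ are minimal models of $A$ and $A'$ as $\PP$-algebras. Choose minimal models for the other terms of a zig-zag joining $A$ to $A'$. Each arrow induces an $\infty$-morphism of minimal models with invertible linear term, so the restrictions of $x$ and $y$ are $\infty$-isomorphic. We identify $H(A')$ with $H$ through the linear term of this isomorphism.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Barr} M.~Barr, \textit{Harrison homology, Hochschild homology and triples}, J. Algebra \textbf{8} (1968), 314--323.

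\bibitem{Berglund} A.~Berglund, \textit{Homological perturbation theory for algebras over operads}, Algebr. Geom. Topol. \textbf{14} (2014), 2511--2548.

\bibitem{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \textit{Lie, associative and commutative quasi-isomorphism}, Acta Math. \textbf{233} (2024), 195--238.

\bibitem{Cohn} P.~M.~Cohn, \textit{On homomorphic images of special Jordan algebras}, Canad. J. Math. \textbf{6} (1954), 253--264.

\bibitem{Cor} Y.~Cornulier, \textit{On the Koszul map of Lie algebras}, Forum Math. \textbf{28} (2016), 101--128.

\bibitem{DT} V.~Dotsenko and P.~Tamaroff, \textit{Endofunctors and Poincar\'e--Birkhoff--Witt theorems}, Int. Math. Res. Not. (2021), no.~16, 12670--12690.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \textit{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Griffin} J.~Griffin, \textit{Operadic comodules and (co)homology theories}, arXiv:1403.4831.

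\bibitem{Kaledin} D.~Kaledin, \textit{Some remarks on formality in families}, Mosc. Math. J. \textbf{7} (2007), 643--652.

\bibitem{KNWY} K.~Kuribayashi, T.~Naito, S.~Wakatsuki and T.~Yamaguchi, \textit{A reduction of the string bracket to the loop product}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{LV} J.-L.~Loday and B.~Vallette, \textit{Algebraic operads}, Grundlehren der mathematischen Wissenschaften 346, Springer, 2012.

\bibitem{MS} A.~A.~Mikhalev and I.~P.~Shestakov, \textit{PBW-pairs of varieties of linear algebras}, Comm. Algebra \textbf{42} (2014), 667--687.

\bibitem{Pir} T.~Pirashvili, \textit{On Leibniz homology}, Ann. Inst. Fourier \textbf{44} (1994), 401--411.

\bibitem{Reiffen} H.-J.~Reiffen, \textit{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z. \textbf{101} (1967), 269--284.

\bibitem{Reu} C.~Reutenauer, \textit{Free Lie algebras}, London Mathematical Society Monographs, New Series 7, Oxford University Press, 1993.

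\bibitem{Saleh} B.~Saleh, \textit{Noncommutative formality implies commutative and Lie formality}, Algebr. Geom. Topol. \textbf{17} (2017), 2523--2542.

\end{thebibliography}

\end{document}
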